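# A short proof of the Paul–Sauzin normalization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul and Sauzin proved that normal forms in complete filtered Lie algebras are given by series of iterated brackets with universal coefficients. We prove this in less than a page, from the Jacobi identity alone. The simplification comes from an equation for the coefficients in which no shuffle relations are imposed. We then give a short, self-contained proof of their classification of the alternal solutions of the mould equation, and a closed formula for the zero-gauge solution.

## 1. Introduction

Let $\mathbf k$ be a field of characteristic zero. A *complete filtered Lie algebra* is a Lie algebra over $\mathbf k$ with a separated, complete filtration $\mathcal L=\mathcal L_{\ge0}\supset\mathcal L_{\ge1}\supset\cdots$ such that $[\mathcal L_{\ge p},\mathcal L_{\ge q}]\subset\mathcal L_{\ge p+q}$. A family is *summable* if, for each $m$, all but finitely many of its members lie in $\mathcal L_{\ge m}$. Given elements $(B_n)_{n\in\mathcal N}$ and a nonempty word $w=n_1\cdots n_r$, put
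$$B_{[w]}=[B_{n_r},[\dots[B_{n_2},B_{n_1}]\dots]].$$

The main theorem of [PS] is the following.

**Theorem A.** *There are coefficients $F^{\lambda_1,\dots,\lambda_r},G^{\lambda_1,\dots,\lambda_r}\in\mathbf k$ (for $r\ge1$ and $\lambda_i\in\mathbf k$), explicitly computable by induction on $r$, with the following property. Let $\mathcal L$ be a complete filtered Lie algebra, let $X_0\in\mathcal L$, and let $(B_n)_{n\in\mathcal N}$ be a summable family in $\mathcal L_{\ge1}$ with sum $B$, such that $[X_0,B_n]=\lambda(n)B_n$ with $\lambda(n)\in\mathbf k$. Then the series*
$$Z=\sum_{r\ge1}\sum_{n_1,\dots,n_r}\frac1r\,F^{\lambda(n_1),\dots,\lambda(n_r)}B_{[n_1\cdots n_r]},\qquad
Y=\sum_{r\ge1}\sum_{n_1,\dots,n_r}\frac1r\,G^{\lambda(n_1),\dots,\lambda(n_r)}B_{[n_1\cdots n_r]}$$
*are summable in $\mathcal L_{\ge1}$, and*
$$[X_0,Z]=0,\qquad e^{\operatorname{ad}Y}(X_0+B)=X_0+Z.\tag{1}$$

### Previous proofs

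I know of three routes to this theorem.

* **The mould equation.** Paul and Sauzin [PS], building on Écalle and Vallet [EV], develop a Lie mould calculus in an enveloping algebra and reduce (1) to a "mould equation". The reduction requires a solution satisfying shuffle relations (alternality, or symmetrality for its exponential). They prove these relations by solving a second system, in an algebra of "dimoulds". Their Theorem B classifies all alternal solutions.

* **Birkhoff decomposition.** Novelli, Paul, Sauzin and Thibon [NPST] obtain one solution of the mould equation from the Birkhoff decomposition of a mould with values in Laurent series. They still need the reduction to the mould equation, and they still use dimoulds to prove symmetrality.

* **Induction in a universal Lie algebra.** Menous [M] carries out the Poincaré–Dulac induction, and describes its non-uniqueness, in graded Lie algebras with finite-dimensional components. He also sketches the Écalle–Vallet choice of gauge. Murua and Sanz-Serna [MS] obtain universal coefficients for complex vector fields, and describe their freedom, in the character group of the shuffle algebra. To get Theorem A along these lines, one runs the induction in a suitably completed free Lie algebra, maps that algebra to $\mathcal L$, and extracts coefficients by the Dynkin–Specht–Wever theorem. This is the shortest of the three routes.

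In each route the unknown coefficients are constrained to form a Lie series, or the exponential of one.

### What is new

1. **Section 2 proves Theorem A without that constraint.** The mould equation is replaced by identity (5), which holds for *arbitrary* coefficients, so each coefficient can be chosen separately. The proof uses no shuffles, free Lie algebra, enveloping algebra, Hopf algebra, Dynkin–Specht–Wever theorem or Birkhoff decomposition. Its ingredients are old: the bracket identity (3) goes back to Baker (see [R, Ch. 1]), and elimination order by order goes back to Poincaré. To my knowledge, the resulting proof and recursion are new.

2. **Section 3 recovers the finer results of [PS]:** Theorem B, and the fact that every alternal solution may be used in Theorem A. This is an induction of the kind used in [M]. Building the gauge into it gives existence, uniqueness and alternality at once, and the classification follows from that uniqueness.

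3. **Section 4 reduces the mould equation, in any gauge, to a linear equation** with explicit coefficients. This adapts an idea of Kato [K] and Nikolaev [N].

Theorem A is completely proved in Section 2. No proof below relies on a cited result.

## 2. Proof of Theorem A

Let $\mathcal A$ be the algebra of all formal sums $M=\sum_wM^w\,w$ of words on $\mathcal N$, with coefficients in $\mathbf k$ and the concatenation product. Let $\mathfrak m$ consist of the sums without constant term. For $w=n_1\cdots n_r$, put $|w|=r$ and $\lambda(w)=\sum_i\lambda(n_i)$. Define
$$I=\sum_{n\in\mathcal N}n,\qquad \nabla w=\lambda(w)\,w,\qquad \theta(n)=n,\quad\theta(wn)=\theta(w)\,n-n\,\theta(w).$$
On words of length $r$, the map $\theta$ is a signed sum of permutations of the positions, depending only on $r$. We extend $\nabla$ to $\mathcal A$ and $\theta$ to $\mathfrak m$ termwise.

We have $B_{[w]}\in\mathcal L_{\ge m}$ unless $|w|<m$ and all letters of $w$ lie in the finite set $\mathcal N_m=\{n:B_n\notin\mathcal L_{\ge m}\}$. Hence
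$$\beta(M)=\sum_wM^wB_{[w]}\in\mathcal L_{\ge1}$$
is summable for every $M\in\mathfrak m$. Note that $\beta(I)=B$.

**Step 1: brackets.** For all $M,P\in\mathfrak m$,
$$[X_0,\beta(M)]=\beta(\nabla M),\tag{2}$$
$$[\beta(P),\beta(M)]=\beta\big(M\,\theta(P)\big).\tag{3}$$
Modulo each $\mathcal L_{\ge m}$ only finitely many words contribute, so it suffices to check these on words. Identity (2) holds because $\operatorname{ad}X_0$ is a derivation. If $P$ is a letter, (3) is the definition of $B_{[w]}$. If (3) holds for a word $P=v$, it holds for $vn$: by the Jacobi identity $\operatorname{ad}B_{[vn]}=[\operatorname{ad}B_n,\operatorname{ad}B_{[v]}]$, and this operator sends $\beta(M)$ to
$$\beta\big(M\,\theta(v)\,n-M\,n\,\theta(v)\big)=\beta\big(M\,\theta(vn)\big).$$

**Step 2: conjugation.** For any $Y\in\mathcal L_{\ge1}$, expanding the exponential gives
$$e^{\operatorname{ad}Y}(X_0+B)=X_0+\sum_{j\ge0}(\operatorname{ad}Y)^j\Big(\frac{B}{j!}-\frac{[X_0,Y]}{(j+1)!}\Big).\tag{4}$$
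Take $Y=\beta(g)$, with $g\in\mathfrak m$ arbitrary. By (2) and (3), this becomes
$$e^{\operatorname{ad}\beta(g)}(X_0+B)=X_0+\beta\big(R(g)-\nabla g\big),\tag{5}$$
where
$$R(g)=I+\sum_{j\ge1}\Big(\frac{I}{j!}-\frac{\nabla g}{(j+1)!}\Big)\theta(g)^j .$$

**Step 3: choice of coefficients.** Each term of the last sum is a product of at least two elements of $\mathfrak m$. So $R(g)^w$ is an explicit polynomial in the coefficients $g^u$ with $|u|<|w|$. Define, by induction on $|w|$,
$$(f^w,\,g^w)=\begin{cases}\big(0,\ R(g)^w/\lambda(w)\big)&\text{if }\lambda(w)\ne0,\\[2pt] \big(R(g)^w,\ 0\big)&\text{if }\lambda(w)=0.\end{cases}\tag{6}$$
Then $R(g)-\nabla g=f$ and $\nabla f=0$. By (5) and (2), the elements $Y=\beta(g)$ and $Z=\beta(f)$ satisfy (1).

The recursion sees the letters of $w=n_1\cdots n_r$ only through their positions and the values $\lambda(n_i)$. By induction, $rf^w$ and $rg^w$ are therefore universal functions of $(\lambda(n_1),\dots,\lambda(n_r))\in\mathbf k^r$. These functions are the required $F$ and $G$. ∎

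**Truncation.** Let $Y_m,Z_m$ be the finite sums obtained by keeping only the words of length $<m$ on $\mathcal N_m$. They agree with $Y,Z$ modulo the ideal $\mathcal L_{\ge m}$, and each term of $Z$ commutes with $X_0$. Hence
$$[X_0,Z_m]=0,\qquad e^{\operatorname{ad}Y_m}(X_0+B)\equiv X_0+Z_m\pmod{\mathcal L_{\ge m}}.$$
This is the Addendum to Theorem A in [PS].

**Example.** For nonzero $a,b\in\mathbf k$, recursion (6) gives $G^a=1/a$. It gives $F^{a,b}=1/b$ if $a+b=0$, and $G^{a,b}=1/(b(a+b))$ otherwise. In the latter case $G^{a,b}+G^{b,a}=1/(ab)\ne0$, so these coefficients already violate the first shuffle relation.

## 3. The alternal solutions

Let $\lambda:\mathcal N\to\mathbf k$ be any map. Elements of $\mathcal A$ are called *moulds*. Put $Dw=|w|\,w$. The maps $D$ and $\nabla$ are commuting derivations of $\mathcal A$, and $D$ is invertible on $\mathfrak m$.

A mould $M$ is *resonant* if $\nabla M=0$. Let $\pi$ be the projection that deletes the words with $\lambda(w)\neq0$. It commutes with left and right multiplication by resonant moulds.

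Let $\operatorname{sh}(a,b;w)$ be the number of subsets of the positions of $w$ that spell $a$ and whose complement spells $b$. A mould $M\in\mathfrak m$ is *alternal* if
$$\sum_w\operatorname{sh}(a,b;w)M^w=0\quad\text{for all nonempty words }a,b.$$
Write $\mathfrak g$ for the space of alternal moulds and $\mathfrak g_0$ for its resonant elements. Clearly $I\in\mathfrak g$. For $G\in\mathfrak m$, put
$$N(G)=e^{-G}D(e^G).$$
The mould $\pi N(G)$ is the *gauge generator* of $G$. The *mould equation* is
$$\nabla F=0,\qquad\nabla(e^G)=Ie^G-e^GF.\tag{7}$$

**Theorem B** ([PS]).

*(i) For each $A\in\mathfrak g_0$, equation (7) has exactly one solution $(F,G)\in\mathfrak m\times\mathfrak m$ with $\pi N(G)=A$. Both $F$ and $G$ are alternal.*

*(ii) Let $(F,G)$ be an alternal solution of (7), with gauge generator $A$. Then*
$$J\mapsto(\tilde F,\tilde G)=\big(e^{-J}Fe^J,\ \log(e^Ge^J)\big)$$
*is a bijection from $\mathfrak g_0$ onto the set of all alternal solutions, and $\pi N(\tilde G)=e^{-J}Ae^J+N(J)$.*

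### Standard facts

Let $\hat M$ denote left multiplication by $M$ on $\mathcal A$. For $\delta\in\{D,\nabla\}$ we have $[\delta,\hat M]=\widehat{\delta M}$. The next lemma is classical (Friedrichs, Ree, Dynkin–Specht–Wever; see [R]). Part (c) is needed only for Proposition 2.

**Lemma 1.**

*(a) Multiplying each $M^w$ by a function of $(|w|,\lambda(w))$ preserves alternality. A mould is alternal if and only if its components of each length are.*

*(b) $\mathfrak g$ and $\mathfrak g_0$ are closed under commutators.*

*(c) $\theta(M)=DM$ for $M\in\mathfrak g$.*

*Proof.* (a) The words in any one alternality relation are rearrangements of each other.

(b) Put
$$\Delta(n_1\cdots n_r)=\prod_{i=1}^r(n_i\otimes1+1\otimes n_i)=\sum_{a,b}\operatorname{sh}(a,b;n_1\cdots n_r)\,a\otimes b.$$
This extends termwise to an algebra morphism from $\mathcal A$ to the formal sums of pairs $a\otimes b$. Alternality says that $\Delta M=M\otimes1+1\otimes M$, and commutators preserve this condition. They also preserve resonance.

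(c) Let $w=n_1\cdots n_r$. Since $[D,\hat n_1]=\hat n_1$, the operator $[\dots[[D,\hat n_1],\hat n_2],\dots,\hat n_r]$ is left multiplication by $\theta(w)$. Expand the commutators and apply the result to $1$. With $\bar a$ denoting the reversal of $a$, this gives
$$\theta(w)=\sum_{a,b}\operatorname{sh}(a,b;w)\,(-1)^{|a|}\,\bar a\,D(b).$$
Multiply by $M^w$ and sum over $w$. The terms with $b$ empty vanish because $D(1)=0$. Those with $a,b$ both nonempty vanish by alternality. The remaining terms give $DM$. ∎

For $G\in\mathfrak m$, the second equation in (7) says that $F$ equals
$$\Phi(G):=e^{-G}\big(Ie^G-\nabla(e^G)\big).$$
By the Leibniz rule,
$$e^{-\hat G}(\nabla-\hat I)\,e^{\hat G}=\nabla-\widehat{\Phi(G)},\qquad e^{-\hat G}D\,e^{\hat G}=D+\widehat{N(G)}.\tag{8}$$
The usual expansion $e^{-\hat G}Te^{\hat G}=\sum_j(-\operatorname{ad}\hat G)^jT/j!$ therefore gives
$$\Phi(G)=\sum_{j\ge0}(-\operatorname{ad}G)^j\Big(\frac I{j!}-\frac{\nabla G}{(j+1)!}\Big),\qquad N(G)=\sum_{j\ge0}(-\operatorname{ad}G)^j\frac{DG}{(j+1)!}.\tag{9}$$

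### Proof of Theorem B

(i) Write $\Phi(G)=-\nabla G+P(G)$ and $N(G)=DG+Q(G)$. By (9) and Lemma 1, the length $r$ components of $P(G)$ and $Q(G)$ depend only on the components of $G$ of length $<r$, and they are alternal if those are. The conditions $\nabla\Phi(G)=0$ and $\pi N(G)=A$ are equivalent to
$$G^w=\frac{P(G)^w}{\lambda(w)}\quad\text{if }\lambda(w)\ne0,\qquad G^w=\frac{A^w-Q(G)^w}{|w|}\quad\text{if }\lambda(w)=0,$$
for all nonempty $w$. This recursion has exactly one solution $G\in\mathfrak m$. By Lemma 1(a), each component it produces is alternal. Then $F=\Phi(G)$ is alternal by (9).

(ii) By (9), the gauge generator of an alternal mould lies in $\mathfrak g_0$. So, by (i), taking the gauge generator is a bijection from the alternal solutions onto $\mathfrak g_0$.

Let $J\in\mathfrak g_0$ and $e^{\tilde G}=e^Ge^J$. Since $e^{\pm J}$ is resonant, the Leibniz rule gives
$$\Phi(\tilde G)=e^{-J}Fe^J,\qquad\pi N(\tilde G)=e^{-J}Ae^J+N(J)=:\Gamma(J).$$
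The first mould is resonant, and $\Gamma(J)=e^{-\operatorname{ad}J}A+DJ+Q(J)$ lies in $\mathfrak g_0$. By (i), $(\tilde F,\tilde G)$ is the alternal solution with gauge generator $\Gamma(J)$.

It remains to see that $\Gamma$ is a bijection of $\mathfrak g_0$. For $A'\in\mathfrak g_0$, the equation $\Gamma(J)=A'$ reads
$$J=D^{-1}\big(A'-e^{-\operatorname{ad}J}A-Q(J)\big).$$
This is again a recursion on length, and it stays in $\mathfrak g_0$. ∎

With $S=e^G$, the recursive algorithm stated in [PS] is obtained by comparing coefficients in $\nabla S=IS-SF$ and $DS=S\,N(G)$.

### Every alternal solution normalizes

**Proposition 2.** *In the setting of Theorem A, let $\varepsilon=\beta\circ D^{-1}$. If $(F,G)$ is an alternal solution of (7), then $Z=\varepsilon(F)$ and $Y=\varepsilon(G)$ satisfy (1).*

*Proof.* Let $U,V\in\mathfrak g$ be homogeneous of lengths $p,q$. By (3) and Lemma 1(c), $\beta(UV)=\frac1q[\beta(V),\beta(U)]$. Hence $\beta([U,V])=(\frac1p+\frac1q)[\beta(V),\beta(U)]$, that is,
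$$\varepsilon([U,V])=[\varepsilon(V),\varepsilon(U)].$$
Summing over components, this holds on all of $\mathfrak g$. Also $\varepsilon(I)=B$, and $\varepsilon(\nabla U)=[X_0,\varepsilon(U)]$ by (2). So $\varepsilon$ maps the series (9) for $F=\Phi(G)$ term by term to the series in (4). Finally, $[X_0,Z]=\varepsilon(\nabla F)=0$. ∎

The operator expansions of [PS] also follow. Put $\rho(n_1\cdots n_r)=\operatorname{ad}B_{n_r}\cdots\operatorname{ad}B_{n_1}$ and extend termwise. The induction of Step 1 shows that $\operatorname{ad}B_{[w]}=\rho(\theta(w))$. For alternal $G$, Lemma 1(c) then gives $\operatorname{ad}Y=\rho(G)$, and hence $e^{\operatorname{ad}Y}=\rho(e^G)$.

## 4. A closed formula

Nikolaev [N], following Kato [K], expressed the generator of a Hamiltonian normalizing transformation through the constant Laurent coefficient of a resolvent. The same idea applies to (7) in every gauge. Write $[z^j]$ for the coefficient of $z^j$ in the Laurent expansion at $z=0$, and define the mould
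$$W=\sum_{r\ge1}\sum_{n_1,\dots,n_r}\Big([z^0]\prod_{i=1}^r\frac1{z+\lambda(n_i\cdots n_r)}\Big)\,[n_1,[n_2,\dots[n_{r-1},n_r]\dots]].$$

**Theorem C.** *Let $(F,G)$ be the solution of (7) with gauge generator $A\in\mathfrak g_0$. Then $S=e^G$ is the unique element of $1+\mathfrak m$ such that*
$$DS=WS+SA.$$
*In particular, for $A=0$ and $w$ nonempty,*
$$S^w=\sum_{w=w_1\cdots w_j}\ \prod_{i=1}^j\frac{W^{w_i}}{|w_i\cdots w_j|},$$
*where the sum runs over all factorizations into nonempty words.*

*Proof.* Allow coefficients in $\mathbf k((z))$. For $M\in\mathfrak m$, the operator $L_M=z+\nabla-\operatorname{ad}M$ has inverse
$$L_M^{-1}=\sum_{j\ge0}\big((z+\nabla)^{-1}\operatorname{ad}M\big)^j(z+\nabla)^{-1},$$
the sum being finite in each length. Thus $W=[z^0]\,L_I^{-1}I$.

Write $N=N(G)$. By (8), $S^{-1}(L_IU)S=L_F(S^{-1}US)$ for every mould $U$. Conjugating the operator identity $[\nabla-\hat I,D]=\hat I$ by means of (8) gives
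$$S^{-1}IS=DF+\nabla N-[F,N]=DF+L_FN-zN.$$
Consequently
$$S^{-1}(L_I^{-1}I)\,S=N+L_F^{-1}(DF)-z\,L_F^{-1}N.\tag{10}$$

Since $F$ is resonant, $\operatorname{ad}F$ commutes with $\pi$. So, for $U$ with coefficients in $\mathbf k$, the mould $L_F^{-1}(U-\pi U)$ has no pole at $z=0$, while
$$L_F^{-1}\pi U=\sum_{j\ge0}z^{-j-1}(\operatorname{ad}F)^j\pi U.$$
As $DF$ is resonant, it follows that $[z^0]L_F^{-1}(DF)=0$. Likewise $[z^{-1}]L_F^{-1}N=\pi N=A$. The constant term of (10) is therefore $S^{-1}WS=N-A$, which is the stated equation.

That equation determines $S$ by induction on length. Iterating it with $A=0$ gives the formula. ∎

Since $G=\log S$ and $F=S^{-1}(IS-\nabla S)$, Theorem C and Proposition 2 give non-recursive universal coefficients for Theorem A, including on resonant words.

## References

[EV] J. Écalle and B. Vallet, *Prenormalization, correction, and linearization of resonant vector fields or diffeomorphisms*, Prépublication d'Orsay 95-32, 1995.

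[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[M] F. Menous, *From dynamical systems to renormalization*, J. Math. Phys. 54 (2013), 092702; arXiv:1302.6037.

[MS] A. Murua and J. M. Sanz-Serna, *Computing normal forms and formal invariants of dynamical systems by means of word series*, arXiv:1510.00250.

[N] A. Nikolaev, *Kato perturbation expansion in classical mechanics and an explicit expression for a Deprit generator*, arXiv:1307.3368.

[NPST] J.-C. Novelli, T. Paul, D. Sauzin and J.-Y. Thibon, *Rayleigh–Schrödinger series and Birkhoff decomposition*, arXiv:1608.01110.

[PS] T. Paul and D. Sauzin, *Normalization in Lie algebras via mould calculus and applications*, Regul. Chaotic Dyn. 22 (2017), 616–649; arXiv:1604.07142.

[R] C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
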